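\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\lc}{\mathit{lc}}
\newcommand{\var}{\mathit{var}}
\newcommand{\enc}{\mathit{enc}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\lb}{\operatorname{lb}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tuple}[1]{\langle #1\rangle}

\title{Characterising Equilibrium Logic Succinctly:\\ Encodings and Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equilibrium logic generalises the answer-set semantics to arbitrary propositional theories. Its encodings by quantified Boolean formulas, due to Pearce, Tompits, and Woltran, all rest on one translation of the logic of here-and-there into classical logic. That translation is quadratic in the worst case, and the known linear alternatives introduce linearly many auxiliary atoms. In this paper, we determine the best possible size of such a translation for every number of auxiliary atoms, up to a constant factor in the exponent. For formulas of size $n$ and $q<n$ existentially quantified auxiliary atoms, it is $n\cdot 2^{\Theta(\sqrt{\log(n/(q+1))})}$. The upper bound is attained in polynomial time. For $q=0$, it gives almost linear encodings of equilibrium models and of ordinary, uniform, and strong equivalence, with the same atoms and quantifiers as the original ones. The lower bound is unconditional, assumes nothing about how the translation works, and also applies to arbitrary universal encodings of equilibrium models with $q$ bound atoms. In particular, no translation without auxiliary atoms has size $n(\log n)^{O(1)}$, and linear size requires linearly many of them.
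\end{abstract}

\noindent\textbf{Keywords:} answer-set programming, equilibrium logic, quantified Boolean formulas, succinctness, formula size

\section{Introduction}

\emph{Equilibrium logic} \citep{Pearce97} assigns answer sets to all propositional theories. It does so by selecting certain minimal models in the three-valued logic of \emph{here-and-there} (HT), which also characterises strong equivalence \citep{LPV01}. \citet{PTW09} showed that equilibrium models and the main reasoning tasks concerning them can be expressed by \emph{quantified Boolean formulas} (QBFs). The common ingredient of their encodings is a translation $\tau$ that expresses satisfaction in HT classically, using one copy of each atom per world. The size of every encoding is governed by the size of this translation.

Two bounds are available for a formula with $n$ connectives:
\begin{itemize}
\item Without auxiliary atoms, $\tau$ and its variants have worst-case size $\Theta(n^2)$. A bound of $O(n\log n)$ is stated by \citet[Proposition~5]{PTW09}, but it fails for chains of implications (Example~\ref{ex:chain}).\footnote{We follow the numbering of the arXiv version. The complexity results of that paper need only a polynomial bound and are unaffected.}
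\item With $\Theta(n)$ auxiliary atoms, labelling all subformulas \citep{Tseitin68} gives size $O(n)$.
\end{itemize}
We know of no subquadratic translation without auxiliary atoms in the literature, and of no super-linear lower bound.

Our main contribution is to determine the whole trade-off. Let $\enc(n,q)$ be the worst-case size of a smallest translation with at most $q$ existentially quantified auxiliary atoms, and put
\[
\lambda=\sqrt{\lb\frac{n}{q+1}},
\]
where $\lb$ is the binary logarithm. We prove that, uniformly for $0\le q<n$,
\begin{equation}\label{eq:main}
\enc(n,q)=O\big(n\,(1+\lambda)\,2^{\sqrt2\,\lambda}\big)
\qquad\text{and}\qquad
\enc(n,q)=\Omega\big(n\,2^{\lambda/1000}\big).
\end{equation}
This has the following consequences:
\begin{itemize}
\item All encodings of \citet{PTW09} can be brought down to size $n\,2^{O(\sqrt{\log n})}$ without changing their atoms or quantifiers.
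\item No replacement for $\tau$ does essentially better. The bound $O(n\log n)$ therefore cannot be restored by any other translation without auxiliary atoms.
\item Linear size is possible precisely if $q=\Omega(n)$.
\end{itemize}
The lower bound already holds for theories in which all atoms but one are subject to excluded middle. For these theories it applies to every universal QBF that defines the equilibrium models, whether or not the QBF is built from a translation of HT.

The upper bound adapts known techniques for restructuring formulas. Most of the work goes into the lower bound. One level of a suitable nesting of implications forces a classical formula to repeat its arguments, and we show that these repetitions multiply over the levels, even though the classical formula may use negation freely.

Section~\ref{sec:back} fixes notation and collects some tools. Section~\ref{sec:char} gives the new encodings, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:second} shows that a second quantifier block changes the picture. Sections~\ref{sec:rel} and~\ref{sec:concl} discuss related work and what remains open. One case analysis is deferred to an appendix.

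\section{Background}\label{sec:back}

Formulas are built from atoms (also called variables) and the constants $\top$ and $\bot$ with $\neg$, $\wedge$, $\vee$, and $\supset$. As in \citet{PTW09}, $\equiv$ is an abbreviation, and the \emph{size} $\lc(\varphi)$ counts the occurrences of connectives and quantifiers. We write $\|\varphi\|$ for the number of \emph{leaves}, i.e., of occurrences of atoms and constants. Thus $\|\varphi\|\le\lc(\varphi)+1$. A \emph{theory} is a finite set of formulas, identified with its conjunction, and $\var(\varphi)$ is the set of atoms of $\varphi$. Priming a formula or a set of atoms replaces each atom $p$ by a new atom $p'$. Classical truth values are $0$ and $1$.

\subsection{Equilibrium Logic}

An \emph{HT-interpretation} is a pair $\tuple{I_H,I_T}$ of sets of atoms with $I_H\subseteq I_T$. It gives each formula two truth values. The value $t(\varphi)$ is the classical value of $\varphi$ under $I_T$. The value $h(\varphi)$ is determined by $I_H$ on atoms, is classical on constants, commutes with $\wedge$ and $\vee$, and satisfies
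\[
h(\varphi_1\supset\varphi_2)=\big(h(\varphi_1)\supset h(\varphi_2)\big)\wedge t(\varphi_1\supset\varphi_2).
\]
Negation $\neg\psi$ is read as $\psi\supset\bot$. We always have $h(\varphi)\le t(\varphi)$, so the pair amounts to one value $(h(\varphi)+t(\varphi))/2\in\{0,\frac12,1\}$. On these three values, $\wedge$ and $\vee$ are monotone, while $\supset$ is antitone in its first argument and monotone in its second.

The interpretation is an \emph{HT-model} of $\varphi$ if $h(\varphi)=1$. An HT-model $\tuple{I,I}$ is an \emph{equilibrium model} if no $\tuple{J,I}$ with $J\subsetneq I$ is an HT-model. We call an atom $p$ of a theory $T$ \emph{minimised} if $p\vee\neg p\notin T$. Any other atom of $T$ belongs to both or to neither component of an HT-model of $T$.

\subsection{Quantified Propositional Logic}

QBFs extend classical propositional logic by quantifiers over atoms. For a set $V$ of atoms, $V\le V'$ stands for $\bigwedge_{p\in V}(p\supset p')$, and $V<V'$ for $(V\le V')\wedge\neg(V'\le V)$.

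\begin{definition}
Let $\varphi$ be a formula, $V=\var(\varphi)$, and $W$ a set of at most $q$ further atoms. Let $\psi$ be quantifier-free.
\begin{enumerate}
\item $\exists W\psi$, with free atoms in $V\cup V'$, is a \emph{$q$-encoding} of $\varphi$ if, for all $I_H\subseteq I_T\subseteq V$, its value under $I_H\cup I_T'$ is $h(\varphi)$.
\item $\forall W\psi$, with free atoms in $V'$, is an \emph{equilibrium encoding of $\varphi$ with $q$ bound atoms} if, for all $I\subseteq V$, it is true under $I'$ precisely when $\tuple{I,I}$ is an equilibrium model of $\varphi$.
\end{enumerate}
By $\enc(n,q)$ we denote the least number such that every formula of size at most $n$ has a $q$-encoding of at most that size.
\end{definition}

The translation $\tau$ fixes atoms and constants, commutes with $\wedge$ and $\vee$, and has
\[
\tau[\neg\psi]=\neg\psi',\qquad
\tau[\varphi_1\supset\varphi_2]=(\tau[\varphi_1]\supset\tau[\varphi_2])\wedge(\varphi_1'\supset\varphi_2').
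\]

\begin{proposition}[\citealp{PTW09}, Lemma~1 and Theorem~1]\label{prop:ptw}
$\tau[\varphi]$ is a $0$-encoding of $\varphi$. For $I\subseteq V=\var(\varphi)$, the pair $\tuple{I,I}$ is an equilibrium model of $\varphi$ iff $I'$ is a model of
$\varphi'\wedge\neg\exists V((V<V')\wedge\tau[\varphi])$.
\end{proposition}

\begin{example}\label{ex:chain}
Let $\varphi_0=p_0$ and $\varphi_k=p_k\supset\varphi_{k-1}$. Then $\lc(\varphi_k)=k$ and $\lc(\tau[\varphi_k])=\lc(\tau[\varphi_{k-1}])+k+2$, so $\lc(\tau[\varphi_k])=k(k+5)/2$. This exceeds the stated bound $k+(k+1)\lb(k+1)$ already for $k=3$.
\end{example}

\subsection{Formula Size}

A \emph{De Morgan formula} is built from literals and constants with binary $\wedge$ and $\vee$. Every classical formula has an equivalent De Morgan formula with the same leaves, and the latter has size at most twice its number of leaves.

A \emph{context} $C$ is a formula with one hole, and $C[\psi]$ results from filling the hole with $\psi$. The subformulas hanging off the path from the root to the hole are the \emph{side formulas} of $C$. The hole does not count as a leaf. The following decomposition is standard.

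\begin{lemma}\label{lem:cut}
Let $m\ge1$. A formula with binary connectives and $L$ leaves can be cut into at most $\max(1,5L/m)$ \emph{components}, each of which is a subformula with at most $2m$ leaves, a single connective, or a context with at most $2m$ leaves.
\end{lemma}

\begin{proof}
Assume $L>m$, and call a node heavy if it has more than $m$ leaves below it. The heavy nodes without a heavy child are the roots of $k\le L/m$ disjoint subformulas with at most $2m$ leaves each. There are $k-1$ nodes with two heavy children. The other heavy nodes form at most $2k-1$ paths, whose side formulas have at most $m$ leaves each. Walk along each path, and close a context as soon as it has at least $m$ leaves. This gives at most $L/m$ contexts, and at most one more per path.
\end{proof}

We use the theorem of \citet{Khrapchenko71} in its usual form: if a De Morgan formula has $L$ occurrences of variables, then at a uniformly random input the expected number of variables whose complementation changes its value is at most $\sqrt L$ \citep[see][Chapter~6]{Jukna12}.

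\begin{lemma}\label{lem:resample}
Let the variables of a De Morgan formula $P$ be partitioned into groups. For each group $r$, let $(x_r,\tilde x_r)$ be a random pair of assignments to it that is distributed like $(\tilde x_r,x_r)$, the pairs being independent. Let $x$ consist of all $x_r$, and let $x^{(r)}$ be $x$ with $x_r$ replaced by $\tilde x_r$. If $L$ is the number of occurrences in $P$ of variables on which some pair differs, then
\[
\sum_r\Pr\big[P(x)\ne P(x^{(r)})\big]\le\E\sqrt L .
\]
\end{lemma}

\begin{proof}
Swapping each pair according to a fair coin does not change the distribution. For fixed pairs, the value of $P$ is given by a De Morgan formula in the coins with $L$ occurrences of variables. Apply Khrapchenko's theorem to it.
\end{proof}

We also need two concentration bounds \citep[see][]{McDiarmid89}. By \emph{Azuma's inequality}, a sum of $k$ martingale differences of absolute value at most $c$ reaches $\varepsilon>0$ with probability at most $\exp(-\varepsilon^2/(2kc^2))$. By \emph{McDiarmid's inequality}, a function of $k$ independent arguments, each of which can change its value by at most $c$, exceeds its mean by at least $\varepsilon$ with probability at most $\exp(-2\varepsilon^2/(kc^2))$.

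\section{Characterisations}\label{sec:char}

We first treat HT without and with auxiliary atoms, and then turn to equilibrium logic. In the formulas to be encoded, we replace $\neg\psi$ by $\psi\supset\bot$, so that $\|\varphi\|=\lc(\varphi)+1$.

\subsection{Encodings for Here-and-There}

The translation $\tau$ inserts a primed subformula at every implication. We insert one only for each component of a decomposition, at the price of translating each context twice.

\begin{lemma}\label{lem:sigma}
For a formula $\varphi$ with $L$ leaves, one can compute in polynomial time a $0$-encoding $\sigma[\varphi]$ of size
$O\big(L\,(1+\sqrt{\lb L})\,2^{\sqrt{2\lb L}}\big)$.
\end{lemma}

\begin{proof}
We maintain an additional property: if an atom $p$ that occurs once in $\varphi$ is \emph{designated}, then the unprimed $p$ occurs at most once in $\sigma[\varphi]$. Put $L_j=3\cdot2^{j(j+1)/2}$, so that $L_j=2^jL_{j-1}$, and
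\[
g_0=3,\qquad g_j=2\,(1+18/L_{j-1})\,g_{j-1}+18\cdot2^j .
\]
We show by induction on $j$ that $\|\sigma[\varphi]\|\le g_jL$ for $L\le L_j$. For $L\le3$, take $\sigma=\tau$.

Let $L_{j-1}<L\le L_j$, and apply Lemma~\ref{lem:cut} with $m=L_{j-1}/3$. If the designated atom lies in a side formula of a context component, make this side formula and the connective above it separate components. This adds at most three components, so their number is
\[
k\le 15L/L_{j-1}+3\le18L/L_{j-1}\le18\cdot2^j .
\]
A subformula component, or a context component filled with a leaf, has at most $2m+1\le L_{j-1}$ leaves, so $\sigma$ is already defined for it.

We now encode the subformulas rooted at the components, bottom-up. A subformula component is encoded by $\sigma$, with $p$ designated if it occurs there. At a single connective, we apply the corresponding clause of $\tau$ to the encodings of its arguments. Finally, consider $C[\psi]$, where $C$ is a context component and $\eta$ is the encoding obtained for $\psi$. Take a new atom $u$, form $\sigma[C[u]]$ with $u$ designated, and let $\gamma$ result from it by substituting $\top$ for $u'$ and $\eta$ for $u$. Thus $\gamma$ expresses $h(C[\psi])$ when $t(\psi)=1$. When $t(\psi)=0$, it expresses the $h$-value of $C$ with $\frac12$ in the hole.

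The context is monotone or antitone in its hole, according to the parity of the number of antecedents that contain the hole. In these two cases we encode $C[\psi]$ by
\[
\sigma[C[\bot]]\vee(\psi'\wedge\gamma)
\qquad\text{and}\qquad
(\neg\psi'\wedge\sigma[C[\bot]])\vee\gamma,
\]
respectively. In the monotone case, the first disjunct is correct if $t(\psi)=0$, and it implies $\gamma$ if $t(\psi)=1$. In the antitone case, $\gamma$ is correct if $t(\psi)=1$, and it implies $\sigma[C[\bot]]$ if $t(\psi)=0$. Hence both formulas are correct.

Each step uses the encoding of an argument at most once, which preserves the additional property. Each component is translated at most twice and contributes at most one primed subformula of $\varphi$. Therefore
\[
\|\sigma[\varphi]\|\le2g_{j-1}(L+k)+kL\le g_jL .
\]
Since $\prod_j(1+18/L_j)$ converges, we have $g_j=O((j+1)2^j)$. The least $j$ with $L\le L_j$ is at most $\sqrt{2\lb L}+1$. Passing to a De Morgan formula gives the size bound. The number of recursive calls obeys the same bound, so the time is polynomial.
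\end{proof}

Auxiliary atoms are best spent on cutting the formula into parts of about equal size.

\begin{theorem}\label{thm:upper}
Let $0\le q<n$. For every formula $\varphi$ of size at most $n$, one can compute in polynomial time a $q$-encoding of size $O(n(1+\lambda)2^{\sqrt2\lambda})$.
\end{theorem}

\begin{proof}
For $q\le1$, use Lemma~\ref{lem:sigma}. Otherwise, apply Lemma~\ref{lem:cut} with $m=10(n+1)/q$, obtaining at most $q/2$ components. Introduce atoms $y_k$ and $y_k'$ for the $k$th component, the root being number $0$, and let $W$ be the set of these atoms. Let $\varphi_k$ be the $k$th component with its arguments replaced by the atoms $y_i$ of the components below it. Consider
\begin{equation}\label{eq:labels}
\exists W\Big(y_0\wedge\bigwedge_k\big((y_k'\equiv\varphi_k')\wedge(y_k\equiv\sigma[\varphi_k])\big)\Big).
\end{equation}
Fix an HT-interpretation. By bottom-up induction, the equivalences have exactly one solution, in which $y_k$ and $y_k'$ are the $h$- and $t$-value of the subformula rooted at the $k$th component. So \eqref{eq:labels} is a $q$-encoding. The $\varphi_k$ have $O(n)$ leaves in total, and each has at most $2m+1=O(n/(q+1))$. Lemma~\ref{lem:sigma} now gives the size.
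\end{proof}

\subsection{Encodings for Equilibrium Logic}

\begin{theorem}\label{thm:eq}
Let $0\le q<n$, and let $T$ be a theory of size at most $n$ whose set of minimised atoms is $V_0$. One can compute in polynomial time an equilibrium encoding of $T$ with $|V_0|+q$ bound atoms and size $O(n(1+\lambda)2^{\sqrt2\lambda})$.
\end{theorem}

\begin{proof}
Let $\exists W\psi$ be the $q$-encoding of $T$ from Theorem~\ref{thm:upper}. Obtain $\psi_0$ from $\psi$ by replacing each $p\in\var(T)\setminus V_0$ by $p'$, and take
\[
\forall V_0\,\forall W\Big(T'\wedge\neg\big((V_0<V_0')\wedge\psi_0\big)\Big).
\]
This QBF is true under $I'$ iff $I$ satisfies $T$ and there is no HT-model $\tuple{J,I}$ of $T$ with $J\subsetneq I$ and $I\setminus J\subseteq V_0$. The last condition holds for every HT-model of $T$.
\end{proof}

In the encodings of \citet{PTW09}, the value of $\tau$ matters only when the ``here'' copies of the atoms are included in the ``there'' copies. Any $0$-encoding can thus take its place.

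\begin{corollary}
The characterisations of HT-models, of equilibrium models (also by circumscription), of consistency, brave and skeptical reasoning, and of ordinary, uniform, and strong equivalence in \citet[Lemma~1, Theorems~1, 4, and~6, and Corollary~1]{PTW09} remain correct with $\sigma$ in place of $\tau$. They then have size $O(n\sqrt{\lb n}\,2^{\sqrt{2\lb n}})$ for inputs of size $n$.
\end{corollary}

\section{Complexity}\label{sec:lower}

We now show that these encodings are optimal up to the constant in the exponent.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that, for all sufficiently large $n$ and all $0\le q<n$, some theory $T$ of size at most $n$ with at most one minimised atom has the following property. Every $q$-encoding of $T$, and every equilibrium encoding of $T$ with $q$ bound atoms, has size at least $c\,n\,2^{\lambda/1000}$.
\end{theorem}

Together with Theorems~\ref{thm:upper} and~\ref{thm:eq}, this gives the announced trade-off. For the second part below, note that replacing $q$ by $2q$ lowers $\lambda$ by at most $1$.

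\begin{corollary}
The bounds \eqref{eq:main} hold for $\enc(n,q)$. For $1\le q<n/2$, they also hold for the worst-case size of a smallest equilibrium encoding with $2q$ bound atoms, taken over theories of size at most $n$ with at most $q$ minimised atoms.
\end{corollary}

The proof of Theorem~\ref{thm:lower} takes up the rest of this section. Until Section~\ref{sec:finish}, all formulas are classical De Morgan formulas.

\subsection{A Family of Boolean Functions}

Fix $d\ge1$, and put
\[
S=1800d,\qquad M=2^S,\qquad R=M^2,\qquad N=M^{3d}.
\]
Consider the tree of depth $d$ in which every inner vertex $v$ has the $M^3$ children $v(i,r)$, for $0\le i<M$ and $1\le r\le R$. Each of the $N$ terminal vertices $v$ carries a variable $z_v$. Each inner vertex carries variables $b_v$ and $a_{v,0},\dots,a_{v,M-1}$. Define $F_v=z_v$ for terminal $v$, and otherwise
\begin{equation}\label{eq:F}
F_v=\bigvee_{i,r}\Big(F_{v(i,r)}\wedge\big(a_{v,i}\vee\dots\vee a_{v,M-1}\vee b_v\big)\Big).
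\end{equation}
Let $F$ be the function at the root. We shall see that HT can express \eqref{eq:F} with one occurrence of each variable. A small classical formula cannot repeat $b_v$ for every $i$. Intuitively, it must then keep different copies of $F_{v(i,r)}$ for the case in which an $a$-variable enables it and the case in which $b_v$ does. The index $r$ serves to keep the levels from interfering with one another.

An occurrence of $z_v$ has \emph{cost} $1/N$. For an inner vertex $v$ of depth $l$, an occurrence of $b_v$ has cost $M^{-3l}$, and one of $a_{v,j}$ has cost $M^{-3l-1}$. We write $\cost(\Phi)$ for the total cost of the occurrences in $\Phi$. Equivalently, $\cost(\Phi)$ is the expected number of occurrences of the variables on a uniformly random path from the root to a terminal vertex, where $a$-variables count $1/M$ each.

We next define random inputs. Write $0\le i<M$ in binary as $i[1]\cdots i[S]$, most significant bit first. For a \emph{scale} $s\in\{1,\dots,S\}$, let $\theta(i,s)$ be the number with the $S$ bits $i[1]\cdots i[s-1]\,0\,1\cdots1$. Then
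\begin{equation}\label{eq:theta}
i\le\theta(i,s)\quad\text{iff}\quad i[s]=0 .
\end{equation}
An \emph{assignment at $v$} gives values to the variables in the subtree rooted at $v$. We define a distribution $\mu_v$ on such assignments, proceeding from the terminal vertices upwards.

Let $v$ have depth $k$. A random \emph{frame at $v$} consists of
\begin{itemize}
\item a path $v=v_k,\dots,v_d$ with $v_l=v_{l-1}(i_l,r_l)$, where all $i_l$ and $r_l$ are uniform and independent, and
\item for each child $u$ of $v_k,\dots,v_{d-1}$ that is not on the path, an assignment at $u$ drawn independently from $\mu_u$.
\end{itemize}
Given scales $s_{k+1},\dots,s_d$, we complete the frame to an assignment $X$ at $v$. For $k<l\le d$, the only true $a$-variable at $v_{l-1}$ is the one with index $\theta(i_l,s_l)$, and $b_{v_{l-1}}$ gets the value $\beta_l=i_l[s_l]$. Finally, $z_{v_d}$ is true. Let $Y$ be $X$ with $z_{v_d}$ made false. The three \emph{null assignments} belonging to the frame and the scales are
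\begin{enumerate}
\item $Y$;
\item $Y$ with $b_v$ complemented;
\item $X$ with $b_v$ made false if $\beta_{k+1}=1$, and $Y$ otherwise.
\end{enumerate}
For terminal $v$, all three are $Y$. A \emph{random null assignment on a frame} is obtained by choosing the scales and one of the three types uniformly and independently. Let $\mu_v$ be the distribution of a random null assignment on a random frame at $v$.

By \eqref{eq:theta} and induction, $F_v$ is true under $X$ and false under all null assignments. Let $\nu$ be the distribution of $X$ at the root, for a random frame and uniform, independent scales.

\subsection{Splitting a Formula at a Variable}\label{sec:split}

Let $Q$ be a formula with $\kappa$ occurrences of a variable $b$. We associate with it a family of formulas without $b$, its \emph{pieces}. If $\kappa=0$, the only piece is $Q$.

Let $\kappa\ge1$. A \emph{core} is an occurrence of a subformula that is a literal in $b$, or whose two immediate subformulas both contain $b$. A \emph{block} is $Q$ itself or an immediate subformula of a core of the second kind. There are $2\kappa-1$ blocks. Each has a unique form $C[H]$, where $H$ is a core and $C$ is a possibly empty context without $b$. Let $A_C$ be the conjunction of the side formulas of $C$ attached by $\wedge$, and $O_C$ the disjunction of those attached by $\vee$. The pieces of $Q$ are
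\[
A_C,\qquad O_C,\qquad C[\bot],\qquad C[\top],
\]
taken separately for each block. We regard the occurrences of variables in a piece as occurrences in $Q$. The following facts are immediate:
\begin{enumerate}
\item[(P1)] There are at most $1+8\kappa$ pieces, and each occurrence lies in at most three of them.
\item[(P2)] Group the occurrences of variables other than $b$ according to the set of pieces containing them. Then there are no more groups than pieces.
\item[(P3)] The values of the pieces and of $b$ determine the values of $Q$ and of all its blocks and cores.
\end{enumerate}

A \emph{weighting} assigns non-negative numbers to the pieces. The \emph{load} of an occurrence is the total weight of the pieces containing it. For an assignment $x$ to the variables other than $b$, we write $Q(x,\beta)$ for the value of $Q$ when $b=\beta$.

\begin{lemma}\label{lem:split}
Suppose that $Q(y,0)=Q(y,1)=c$. There are weightings $\xi_0$ and $\xi_1$, depending on $y$ only through the values of the pieces, such that:
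\begin{enumerate}
\item[(a)] every occurrence has load at most $3/2$ under $\xi_0+\xi_1$;
\item[(b)] if $Q(x,0)\ne c$, the pieces $P$ with $P(x)\ne P(y)$ have total $\xi_0$-weight at least $1$;
\item[(c)] if $Q(x,0)=c\ne Q(x,1)$, these pieces have total $\xi_1$-weight at least $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

The point is that the constant in (a) is smaller than $2$: the two kinds of change cannot be charged in full to the same occurrences. If $Q(y,0)\ne Q(y,1)$, we set $\xi_0=\xi_1=0$. By (P3), the weightings are then always functions of the values of the pieces.

\subsection{Formulas without Auxiliary Atoms}

\begin{lemma}\label{lem:core}
If $\Phi$ implies $F$ and $\Pr_{X\sim\nu}[\Phi(X)=1]\ge\frac12$, then $\cost(\Phi)>\frac1{10}(5/4)^d$.
\end{lemma}

\begin{proof}
Suppose that $K=\cost(\Phi)\le\frac1{10}(5/4)^d$. Draw a frame at the root, with path $v_0,\dots,v_d$, and scales $s_1,\dots,s_d$. Define $X$, $Y$, and $\beta_l$ as above, and abbreviate $b_l=b_{v_{l-1}}$ and $z=z_{v_d}$. The part of the frame in the subtree of $v_l$ is a random frame at $v_l$. For $1\le l\le d$, let $Z_l$ be a random null assignment on it, drawn with fresh scales and type. For an assignment $Z$ at $v_l$, let $X\tuple{Z}$ be $X$ with its part in that subtree replaced by $Z$.

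Put $\cF_0=\{\Phi\}$, and let $\cF_l$ be the disjoint union of the families of pieces of the members of $\cF_{l-1}$ with respect to $b_l$. The family $\cF_l$ is determined by $v_{l-1}$, and its members do not contain $b_1,\dots,b_l$. By (P1), each occurrence in $\Phi$ lies in at most $3^l$ members of $\cF_l$. The expected total number of occurrences of $b_1,\dots,b_d$ in $\Phi$ is at most $K$. So (P1) also gives
\begin{equation}\label{eq:count}
\E|\cF_l|\le1+8\cdot3^{d-1}K\le4^d .
\end{equation}
For $Q\in\cF_{l-1}$, let $\xi_0^Q$ and $\xi_1^Q$ be the weightings of Lemma~\ref{lem:split} determined by the values of the pieces of $Q$ under $X\tuple{Z_l}$.

\medskip\noindent\emph{Step 1: The pieces do not notice changes between null assignments.}
Call level $l$ \emph{stable} if every $P\in\cF_l$ has the same value under $X\tuple{Z_l}$ as under $X\tuple{Z}$, for each of the three null assignments $Z$ at $v_l$ that belong to the frame and the scales $s_{l+1},\dots,s_d$. If $Z$ is chosen uniformly among these three, the probability that level $l$ is unstable is at most
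\[
3\,\E\,\big|\{P\in\cF_l\mid P(X\tuple{Z})\ne P(X\tuple{Z_l})\}\big| .
\]
Condition on $v_{l-1}$, on $i_l$, on $s_1,\dots,s_l$, and on the assignments of the frame outside the $R$ subtrees rooted at the vertices $v_{l-1}(i_l,r)$. This fixes $\cF_l$ and all values outside these subtrees. The remaining data can be generated as follows. For each $r$, draw a frame at $v_{l-1}(i_l,r)$ and two independent random null assignments $x_r$ and $\tilde x_r$ on it. Then choose $r_l$ uniformly. Use $x_r$ in the subtrees with $r\ne r_l$, and put $Z=x_{r_l}$ and $Z_l=\tilde x_{r_l}$.

The assignments $x_r$ and $\tilde x_r$ differ only on the path of their frame. Let $L_P$ and $L$ be the numbers of occurrences, in $P$ and in $\Phi$, of the variables on these $R$ paths. By Lemma~\ref{lem:resample}, the conditional probability that $P(X\tuple Z)\ne P(X\tuple{Z_l})$ is at most the conditional expectation of $\sqrt{L_P}/R$.

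We have $\sum_PL_P\le3^dL$. Moreover, $\E L\le RMK$, since the path with index $r_l$ is part of a uniformly random path from the root. By \eqref{eq:count} and the Cauchy--Schwarz inequality, level $l$ is unstable with probability at most
\[
\frac3R\,\E\sqrt{|\cF_l|\,3^dL}\;\le\;\frac3R\sqrt{4^d\,3^d\,RMK}\;\le\;3\sqrt{15^d/M}\;\le\;\frac1{8d}.
\]

\medskip\noindent\emph{Step 2: The average load is small.}
Call level $l$ \emph{balanced} if the following holds for every $Q\in\cF_{l-1}$ and every occurrence $o$ in $Q$ of a variable other than $b_l$. When $s_l$ runs through $1,\dots,S$, with all other random choices fixed, the load of $o$ under $\xi^Q_{\beta_l}$ is at most $4/5$ on average. This event is determined by the frame, $Z_l$, and $s_1,\dots,s_{l-1}$.

Condition on $v_{l-1}$, on $s_1,\dots,s_{l-1}$, and on the values under $X\tuple{Z_l}$ of all variables not carried by $v_0,\dots,v_{l-1}$. The children $u$ of $v_{l-1}$, including $v_l$, receive independent assignments with distributions $\mu_u$, whatever $i_l$ and $r_l$ are. Hence $i=i_l$ is still uniform.

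The weightings $\xi_0^Q$ and $\xi_1^Q$ now depend only on $\theta(i,s_l)$. For $s_l=s$, they are therefore functions of the prefix $\pi=i[1]\cdots i[s-1]$. Let $\ell_0(\pi)$ and $\ell_1(\pi)$ be the corresponding loads of $o$. Their sum is at most $3/2$, by Lemma~\ref{lem:split}(a). As the bits of $i$ are revealed in order, the numbers
\[
\ell_{i[s]}(\pi)-\tfrac12\big(\ell_0(\pi)+\ell_1(\pi)\big),\qquad s=1,\dots,S,
\]
are martingale differences of absolute value at most $3/4$. If the average load exceeds $4/5$, their sum exceeds $S/20$. By Azuma's inequality, this has probability at most $e^{-S/450}=e^{-4d}$. By (P2), at most $|\cF_l|$ cases have to be considered. So, by \eqref{eq:count}, level $l$ is unbalanced with probability at most $4^de^{-4d}\le1/(8d)$.

\medskip\noindent\emph{Step 3: The change from $Y$ to $X$ is carried by weight at least one.}
Put $\omega(\Phi)=1$. For a piece $P\in\cF_l$ of $Q\in\cF_{l-1}$, put
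\[
\omega(P)=\omega(Q)\,\xi^Q_{\beta_l}(P).
\]
Assume that $\Phi(X)=1$ and that all levels are stable. We claim that, for each $l$, the members of $\cF_l$ that distinguish $X$ from $Y$ have total $\omega$-weight at least $1$. For $l=0$, this holds because $\Phi$ implies $F$.

For the induction step, let $Q\in\cF_{l-1}$ distinguish $X$ from $Y$. Write $X=(x,\beta_l)$ and $Y=(y,\beta_l)$, separating the value of $b_l$. The formula $Q$ has one and the same value $c$ for the three null assignments at $v_{l-1}$. For $l>1$ this is the stability of level $l-1$, and for $l=1$ it holds because $\Phi$ implies $F$. Hence $Q(y,0)=Q(y,1)=c$ and $Q(x,\beta_l)\ne c$. If $\beta_l=1$, we also have $Q(x,0)=c$.

Since level $l$ is stable, the pieces of $Q$ have the same values under $y$ as under $X\tuple{Z_l}$. So $\xi_0^Q$ and $\xi_1^Q$ are the weightings for $y$. By Lemma~\ref{lem:split}(b) or (c), the pieces of $Q$ that distinguish $X$ from $Y$ have total $\omega$-weight at least $\omega(Q)$. This proves the claim.

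For an occurrence $o$ of $z$ in $\Phi$, let $\Lambda_l(o)$ be the total $\omega$-weight of the members of $\cF_l$ that contain $o$. As $X$ and $Y$ differ only in $z$, the claim yields
\begin{equation}\label{eq:one}
\sum_o\Lambda_d(o)\ge1 .
\end{equation}

\medskip\noindent\emph{Step 4: Each occurrence carries little weight.}
Fix the frame and $Z_1,\dots,Z_d$. The scales $s_1,\dots,s_d$ are still uniform and independent. The first $l-1$ of them determine $\omega$ on $\cF_{l-1}$, and also whether level $l$ is balanced. If it is, then averaging over $s_l$ gives
\[
\E_{s_l}\Lambda_l(o)
=\sum_{Q\in\cF_{l-1},\ o\text{ in }Q}\omega(Q)\;\E_{s_l}\big[\text{load of $o$ under }\xi^Q_{\beta_l}\big]
\le\tfrac45\,\Lambda_{l-1}(o).
\]
Let $B$ be the indicator of the event that all levels are balanced. Averaging over $s_d,\dots,s_1$ in turn gives $\E[B\,\Lambda_d(o)]\le(4/5)^d$. We now sum over $o$ and average over the remaining choices. The expected number of occurrences of $z$ is at most $K$, so
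\[
\E\Big[B\sum_o\Lambda_d(o)\Big]\le(4/5)^dK\le\tfrac1{10}.
\]
On the other hand, by Steps~1 and~2, with probability at least $\frac12-\frac18-\frac18$ we have $\Phi(X)=1$ and all levels are stable and balanced. By \eqref{eq:one}, the same expectation is then at least $\frac14$, a contradiction.
\end{proof}

\subsection{Formulas with Auxiliary Atoms}

To deal with existential quantifiers, we take many more copies of $F$ than there are quantified atoms. Let $F^{\wedge J}$ be the conjunction of $J$ copies of $F$ on disjoint variables. Costs are defined in each copy as before, and quantified atoms cost nothing. Put $D=2^dN$.

\begin{lemma}\label{lem:aux}
Let $J\ge2^{38}D^6(q+2)$. If $|W|\le q$ and $\exists W\Psi$ is equivalent to $F^{\wedge J}$, then $\cost(\Psi)>\frac J{20}(5/4)^d$.
\end{lemma}

\begin{proof}
Suppose not. Call a copy \emph{cheap} if its variables contribute at most $\frac1{10}(5/4)^d$ to $\cost(\Psi)$. The number of cheap copies is $J_1\ge J/2$. Since every occurrence costs at least $1/N$, the variables of a cheap copy have at most $D$ occurrences in total.

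Draw the inputs of all copies independently from $\nu$. This makes $F^{\wedge J}$ true, so for some fixed assignment to $W$, the formula $\Psi$ is true with probability at least $2^{-q}$. By averaging, we can also fix the inputs of the copies that are not cheap and retain this bound. After removing constants, we have a formula $\Psi_1$ with at most $DJ_1$ leaves. It implies each cheap copy of $F$, and it is true with probability $p\ge2^{-q}$.

Apply Lemma~\ref{lem:cut} to $\Psi_1$ with $m=12800D^2$. Collect the subformula components, together with $C[\bot]$ and $C[\top]$ for the context components $C$. These are at most $10DJ_1/m$ formulas, and their values determine that of $\Psi_1$. Each has at most $2m$ occurrences of variables, and each occurrence lies in at most two of them.

For every cheap copy $j$, draw $x_j$ and $\tilde x_j$ independently from $\nu$, and define $x$ and $x^{(j)}$ as in Lemma~\ref{lem:resample}. Let $\Sigma$ be the number of pairs $(P,j)$ such that $P$ is a collected formula and $P(x)\ne P(x^{(j)})$. That lemma gives
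\[
\E\Sigma\le\frac{10DJ_1}m\sqrt{2m}=\frac{J_1}8 .
\]
Changing one pair $(x_j,\tilde x_j)$ affects at most $2D$ collected formulas, and each of them contributes between $0$ and $2m$ to $\Sigma$. By McDiarmid's inequality,
\[
\Pr[\Sigma\ge J_1/4]\le\exp\Big(-\frac{J_1}{512D^2m^2}\Big)\le\exp\Big(-\frac{J_1}{2^{37}D^6}\Big)\le e^{-(q+2)}\le\frac p4 .
\]
The number of $j$ with $\Psi_1(x)\ne\Psi_1(x^{(j)})$ is at most $\min(\Sigma,J_1)$. Consequently,
\[
\sum_j\Pr\big[\Psi_1(x)=1,\ \Psi_1(x^{(j)})=0\big]\le p\cdot\frac{J_1}4+\frac p4\cdot J_1=\frac{pJ_1}2 .
\]
Thus there is a $j$ such that $\Psi_1(x^{(j)})=1$ with probability at least $\frac12$, conditional on $\Psi_1(x)=1$. So for some fixed $x$, the probability over $\tilde x_j$ that $\Psi_1(x^{(j)})=1$ is at least $\frac12$. Fixing all copies other than the $j$th according to this $x$ gives a formula that contradicts Lemma~\ref{lem:core}.
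\end{proof}

\subsection{Back to Equilibrium Logic}\label{sec:finish}

It remains to express $F^{\wedge J}$ by a short formula of HT and to turn costs into sizes.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $d=\lfloor\lambda/200\rfloor$. If $d=0$, a linear bound suffices. Take the theory consisting of $p_i$ and $p_i\vee\neg p_i$ for $1\le i\le\lfloor n/4\rfloor$. An encoding of either kind must mention $p_i$ or $p_i'$ for every $i$.

Let $d\ge1$, and put $J=\lfloor n/(8(d+1)N)\rfloor$. Since $N=2^{5400d^2}$, we have
\[
8(d+1)N\cdot2^{38}D^6(q+2)\le(q+1)\,2^{42+7d+37800d^2}\le(q+1)\,2^{40000d^2}\le n .
\]
So $J$ satisfies the hypothesis of Lemma~\ref{lem:aux}.

For each variable $x$ of $F^{\wedge J}$, let $n_x$ be $N$ times the cost of an occurrence of $x$. This is a positive integer. Let $[x]$ be a disjunction of $n_x$ new atoms, and let $U$ be the set of all these atoms, so that $|U|=(2d+1)NJ$. Take one more atom $e$. In each copy, put $\varphi_v=[z_v]$ for terminal $v$. For inner $v$, put $\varphi_v=\chi_0$, where
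\begin{align*}
\chi_M&=[b_v]\wedge e,\\
\chi_i&=\Big(\big(\textstyle\bigvee_r\varphi_{v(i,r)}\big)\supset e\Big)\supset\Big(\big([a_{v,i}]\wedge e\big)\vee\chi_{i+1}\Big)\qquad(0\le i<M).
\end{align*}
Let $\varphi$ be the conjunction of the formulas at the $J$ roots, and let
\[
T=\{\varphi\vee e\}\cup\{p\vee\neg p\mid p\in U\}.
\]
Only $e$ is minimised. In $\varphi$, each atom of $U$ occurs once, and $e$ occurs $2M+1$ times per inner vertex, hence at most $N$ times per copy. Thus $\|\varphi\|\le2(d+1)NJ$, and $\lc(T)\le\|\varphi\|+3|U|\le8(d+1)NJ\le n$.

For $I\subseteq U$, consider the HT-interpretation $\tuple{I,I\cup\{e\}}$, and give each variable $x$ the classical value of $[x]$ under $I$. We claim that $h(\varphi_v)=F_v$. Assume this for the children of $v$, and put $m_i=\bigvee_rF_{v(i,r)}$. Since $t(e)=1$ and $h(e)=0$, the antecedent of $\chi_i$ has $t$-value $1$ and $h$-value $\neg m_i$. Hence
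\[
t(\chi_i)=a_{v,i}\vee\dots\vee a_{v,M-1}\vee b_v
\qquad\text{and}\qquad
h(\chi_i)=t(\chi_i)\wedge\big(m_i\vee h(\chi_{i+1})\big).
\]
As $h(\chi_{i+1})\le t(\chi_{i+1})\le t(\chi_i)$ and $h(\chi_M)=0$, we obtain $h(\chi_0)=\bigvee_i(m_i\wedge t(\chi_i))$. This is \eqref{eq:F}, which proves the claim.

It follows that $\tuple{I,I\cup\{e\}}$ is an HT-model of $T$ iff $F^{\wedge J}$ is true. The pair $\tuple{I\cup\{e\},I\cup\{e\}}$ is always an HT-model of $T$, and the former pair is the only one that can violate its minimality. So it is an equilibrium model iff $F^{\wedge J}$ is false.

Now let $\exists W\psi$ be a $q$-encoding of $T$, or let $\forall W\neg\psi$ be equivalent to an equilibrium encoding of $T$ with $q$ bound atoms, obtained from it by a double negation of the matrix. In $\psi$, replace $e$ by $\bot$, $e'$ by $\top$, and $p'$ by $p$ for all $p\in U$. For each variable $x$, choose an atom of $[x]$ with the fewest occurrences, rename it to $x$, and replace the other atoms of $[x]$ by $\bot$. Let $\Psi$ be the De Morgan form of the result. In both cases, $\exists W\Psi$ is equivalent to $F^{\wedge J}$. The choice of the atoms ensures that $\|\psi\|\ge N\cost(\Psi)$. By Lemma~\ref{lem:aux},
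\[
\|\psi\|>\frac{NJ}{20}\Big(\frac54\Big)^d\ge\frac n{320(d+1)}\Big(\frac54\Big)^d=\Omega\big(n\,2^{d/5}\big)=\Omega\big(n\,2^{\lambda/1000}\big).
\]
The given encoding has size at least $\|\psi\|-1$.
\end{proof}

\section{Adding a Second Quantifier Block}\label{sec:second}

The auxiliary atoms of a $q$-encoding form a single block. This keeps the quantifier prefix of the encoding in Proposition~\ref{prop:ptw}, which reflects the complexity of the problem. The restriction is also necessary for the lower bound.

\begin{proposition}
For every formula $\varphi$ of size at most $n$, there is a QBF $\exists W_1\forall W_2\,\psi$ of size $O(n)$, with $|W_1|+|W_2|=O(\sqrt n)$, whose value under $I_H\cup I_T'$ is $h(\varphi)$ for all $I_H\subseteq I_T\subseteq\var(\varphi)$.
\end{proposition}

\begin{proof}
Carry out the construction of \eqref{eq:labels} with $m=\sqrt{n+1}$, and let $W_1=W$. For each $k$, give every subformula occurrence of $\varphi_k$ two labels. Let $\delta_k$ define these labels as its $h$- and $t$-value, using the truth conditions and the labels of its immediate subformulas. Then $\delta_k$ has size $O(\|\varphi_k\|)$ and determines the labels uniquely. If $u_k$ and $u_k'$ label $\varphi_k$ itself, the $k$th pair of equivalences in \eqref{eq:labels} can be replaced by the statement that
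\[
\delta_k\supset\big((y_k\equiv u_k)\wedge(y_k'\equiv u_k')\big)
\]
holds for all values of the labels. Since $\forall$ distributes over $\wedge$, one set $W_2$ of $O(m)$ labels serves for all $k$.
\end{proof}

\section{Related Work}\label{sec:rel}

\subsection{Translations into Classical Logic and Logic Programs}

The idea of using one copy of each atom per world, and the shape of the encodings in Section~\ref{sec:char}, are due to \citet{PTW01,PTW09}. \citet{Lin02} found the corresponding reduction of strong equivalence for disjunctive programs independently. The stable-model operator of \citet{FLL11} and the verification approach described by \citet{Heuer23} rely on the same treatment of implication. It is linear when implications are not nested, and quadratic on the formulas of Example~\ref{ex:chain}.

The closest earlier study of the role of auxiliary atoms is that of \citet{CPV05}. They show that theories can be translated into logic programs in polynomial time if new atoms are allowed, but not if the vocabulary must be preserved. There the target consists of rules, whereas we allow arbitrary classical formulas. \citet{LR06} show, under a complexity assumption, that quantifier-free classical descriptions of the answer sets of a program in its own vocabulary need super-polynomial size. Our lower bound is much smaller, but it is unconditional and already concerns the evaluation of a formula in one HT-interpretation.

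\subsection{Formula Complexity}

Cutting a formula into many parts and recursing, so as to keep the growth in size almost linear, is the method of \citet{BCE95} and \citet{BB94} for depth reduction. Lemma~\ref{lem:sigma} adapts it to HT.

Several ingredients of the lower bound also have precedents. Decomposing a formula along the occurrences of selected variables goes back to \citet{Nechiporuk66}. Step~1 in the proof of Lemma~\ref{lem:core} rests on \citet{Khrapchenko71}. The choice of a threshold at a random scale in Step~2 is modelled on communication lower bounds for comparing two numbers \citep{MNSW98}. Obtaining concentration by cutting a formula into small parts, as in Lemma~\ref{lem:aux}, follows \citet{IMZ12}. Lower bounds for formulas with few existentially quantified variables were proved for other functions, using Ne\v{c}iporuk's method, by \citet{Klauck07} and \citet{BGMS16}. To our knowledge, Lemma~\ref{lem:split} and the argument that makes its gain multiply over the levels are new.

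\section{Concluding Remarks}\label{sec:concl}

We have shown that expressing HT in classical logic with $q$ existentially quantified auxiliary atoms costs a factor of $2^{\Theta(\sqrt{\log(n/(q+1))})}$, over the whole range from no auxiliary atoms to linearly many. The same trade-off governs universal encodings of equilibrium models when the number of minimised atoms is at most $q$.

Three questions remain open. First, we have not determined the constant in the exponent. Our bounds place it between $1/1000$ and $\sqrt2$, and we made no attempt to optimise the former, so the lower bound is of asymptotic interest only. Secondly, the lower bound uses Khrapchenko's theorem, and so does not cover target languages in which $\equiv$ is a primitive connective. Thirdly, for equilibrium encodings it counts all bound atoms. It therefore does not say whether a linear encoding exists that may bind as many atoms as the theory has.

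\appendix
\section{Proof of Lemma~\ref{lem:split}}\label{app}

Negating $Q$ and pushing the negation to the leaves negates all pieces, and exchanges $A_C$ with $O_C$ and $C[\bot]$ with $C[\top]$. We may therefore assume that $c=0$. If $b$ does not occur in $Q$, let $\xi_0(Q)=1$ and $\xi_1=0$.

Otherwise, the blocks and cores are the \emph{nodes} of a tree. A block $C[H]$ has the child $H$, and a core that is not a literal has two blocks as children. A block with empty context and its core count as different nodes.

Under an assignment $x$, a context $C$ acts on its hole as the identity if $A_C(x)=1$ and $O_C(x)=0$. We then call it \emph{open}. Otherwise it is constant. If it is constantly $0$, then $A_C(x)=0$, since $A_C(x)=1$ implies $C[\top](x)=1$.

We say that a piece $P$ \emph{flips} if $P(x)\ne P(y)$, and write $\mathbf 1_P$ for the weighting that is $1$ on $P$ and $0$ elsewhere. For a node $G$ and $\beta\in\{0,1\}$, define
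\[
\Delta_\beta(G)=\sum\mathbf 1_{C[H(y,\beta)]},
\]
where the sum ranges over the blocks $C[H]$ in the subtree of $G$, and $H(y,\beta)$ is read as a constant. Under $\Delta_\beta(G)$, the occurrences in $G$ have load at most $1$, and all others have load $0$. Moreover:
\begin{itemize}
\item[($*$)] If $G(x,\beta)\ne G(y,\beta)$, then some piece of weight $1$ under $\Delta_\beta(G)$ flips.
\end{itemize}
Indeed, take a lowest node in the subtree of $G$ whose values at $(x,\beta)$ and $(y,\beta)$ differ. It cannot be a core. So it is a block $C[H]$ with $H(x,\beta)=H(y,\beta)$, and $C[H(y,\beta)]$ flips.

Call a node $G$ \emph{null} if $G(y,0)=G(y,1)=0$. Say that $x$ has \emph{type~0} for $G$ if $G(x,0)=1$, and \emph{type~1} if $G(x,0)=0$ and $G(x,1)=1$. For every null node $G$, we construct weightings $\xi_0$ and $\xi_1$ on the pieces of its subtree that satisfy (a) and the following condition: if $x$ has type $\beta$ for $G$, the flipping pieces have total $\xi_\beta$-weight at least $1$. For $G=Q$, this is the lemma. We use induction on $G$, noting that a literal in $b$ is not null.

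\medskip\noindent\emph{Case 1: $G$ is a core $G_1\vee G_2$.}
Both children are null, and an assignment of type $\beta$ for $G$ has type $\beta$ for one of them. Add the weightings of the two children.

\medskip\noindent\emph{Case 2: $G$ is a core $G_1\wedge G_2$.}
Suppose first that the children can be numbered so that $G_1(y,0)=0$ and $G_2(y,1)=0$. Take $\xi_0=\Delta_0(G_1)$ and $\xi_1=\Delta_1(G_2)$. Type~0 gives $G_1(x,0)=1$, and type~1 gives $G_2(x,1)=1$, so ($*$) applies.

Otherwise one child, say $G_1$, is null, and $G_2(y,0)=G_2(y,1)=1$. Take the weightings of $G_1$, and add $\Delta_0(G_2)$ to $\xi_1$. An assignment of type~0 for $G$ has type~0 for $G_1$. One of type~1 for $G$ has type~1 for $G_1$ or satisfies $G_2(x,0)=0$, in which case ($*$) applies.

\medskip\noindent\emph{Case 3: $G$ is a block $C[H]$, and $C$ is open under $y$.}
Then $H$ is null. Take its weightings, and add $\mathbf 1_{C[\bot]}$ to $\xi_0$. If $x$ has type~0 for $G$, then it has type~0 for $H$ or $C[\bot]$ flips. If it has type~1 for $G$, the value of $G$ depends on $b$. So $C$ is open under $x$, and $x$ has type~1 for $H$.

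\medskip\noindent\emph{Case 4: $G$ is a block $C[H]$, and $C$ is constant under $y$.}
The constant is $0$, so $A_C(y)=C[\top](y)=0$. If $x$ has type~0 for $G$, then $C[\top]$ flips, by monotonicity. If $x$ has type~1, then $C$ is open under $x$, so that $A_C(x)=1$, $O_C(x)=0$, and $H(x,0)=0$. Choose the weightings as follows:
\[
\begin{array}{l|l|l}
\text{values under $y$}&\xi_0&\xi_1\\\hline
O_C(y)=1&\mathbf 1_{C[\top]}&\frac12\mathbf 1_{A_C}+\frac12\mathbf 1_{O_C}\\[2pt]
O_C(y)=0,\ H(y,0)=1&\mathbf 1_{C[\top]}&\Delta_0(H)\\[2pt]
O_C(y)=0,\ H(y,0)=0&\mathbf 1_{O_C}+\Delta_0(H)&\mathbf 1_{A_C}
\end{array}
\]
The preceding observations and ($*$) justify all entries except $\xi_0$ in the last row. For that entry, let $x$ have type~0. If $O_C$ does not flip, then $O_C(x)=0$, which forces $H(x,0)=1$, and ($*$) applies.

\medskip
The formulas $A_C$, $O_C$, and $H$ share no occurrences, and neither do the two children of a core. So every load under $\xi_0+\xi_1$ is at most $1$, except for the loads of $3/2$ created by the first row of the table. This proves (a). By (P3), all choices depend on $y$ only through the values of the pieces. \qed

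\end{document}
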